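\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\RE}{\operatorname{Re}}

\begin{document}

\title[The dyadic model in the critical norm]{The inviscid dyadic model:
attraction and regularity in Onsager's critical norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The inviscid dyadic model with a force on the first shell is studied for every
shell ratio $\lambda>1$. It is shown that, with one stationary exception, every
finite energy solution converges exponentially to the Kolmogorov fixed point in
Onsager's critical norm $\sup_j\lambda^{j/3}|a_j|$. Neither a sign condition nor
an energy inequality is assumed, and the optimal exponent of convergence is
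identified.

For $\lambda\geq2$, which covers the physical range, it is also shown that
nonnegative solutions have finite critical norm at every positive time, with or
without the force. This proves a conjecture of Cheskidov and Zaya.
\end{abstract}

\maketitle

\section{Introduction}

According to Kolmogorov and Onsager, a turbulent solution of the Euler equations
\[
\partial_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0,
\]
should have one third of a derivative and should lose energy through a cascade
to small scales. This picture can be tested on the dyadic model \cite{DN,FP,KP}
\begin{equation}\label{model}
\frac{da_j}{dt}=\lambda^{j-1}a_{j-1}^2-\lambda^ja_ja_{j+1}+f_j,
\qquad j\geq0,\quad a_{-1}=0,
\end{equation}
where $\lambda>1$, $f_0\geq0$, and $f_j=0$ for $j>0$. Three-dimensional flows
with intermittency dimension $d\in[0,3]$ correspond to
$\lambda=2^{(5-d)/2}\in[2,2^{5/2}]$; see \cite{CDF}. The Kolmogorov fixed point
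and the critical norm are
\[
\hat a_j=\lambda^{\frac16-\frac j3}\sqrt{f_0},\qquad
\|a\|_*=\sup_{j\geq0}\lambda^{j/3}|a_j|.
\]

Cheskidov, Friedlander and Pavlovi\'c found $\hat a$ and studied its spectral
stability in \cite{CFP1}. In \cite{CFP2} they proved, for $f_0>0$ and
$\lambda=2^{5/2}$, by an argument that needs $\lambda<8$, that
\begin{enumerate}
\item[(a)] nonnegative solutions converge to $\hat a$ exponentially in $l^2$;
\item[(b)] their norms $(\sum2^{2sj}a_j^2)^{1/2}$ with $s<5/6$ are locally
square integrable in time.
\end{enumerate}
Viscous and stochastic counterparts of (a) appear in \cite{CF,ABCFP,FGV}. For
$f_0=0$, Barbato and Morandin \cite{BM} proved that nonnegative solutions are
unique, that Leray--Hopf solutions become positive, and that
$\lambda^{j/3}a_j(t)=O(j^{1/3+\epsilon})$ for almost every $t$. For
$\lambda=2^{5/2}$ they bounded $\sup_j2^{\theta j}a_j(t)$ at every $t>0$ with
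$\theta=1/2$. Cheskidov and Zaya \cite{CZ} reached $\theta=3/5$ and conjectured
the critical value $\theta=5/6$. Recently Zhang \cite{Z} reached the critical
dissipation exponent in the viscous model, for smooth data and
$\lambda>2^{3/2}$.

The results of this paper are as follows.
\begin{enumerate}
\item Let $\lambda>1$ and $f_0>0$. Every weak solution on $[0,\infty)$ other
than the stationary solution $-\hat a$ satisfies
\[
\|a(t)-\hat a\|_*\leq Ce^{-\beta\omega t}\quad\text{for large }t,
\qquad \omega=\lambda^{-1/6}\sqrt{f_0},
\]
for every $\beta<\beta_*$. Here $\beta_*\geq1$ is determined by the zeros of the
explicit entire function \eqref{Phi}, and no $\beta>\beta_*$ is admissible. For
solutions that obey the energy inequality, the constant and the waiting time do
not depend on the initial data (Theorem~\ref{main}).

\item Let $\lambda\geq2$ and $f_0\geq0$. Every nonnegative solution satisfies
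\[
\|a(t)\|_*\leq C\Big(\sqrt{f_0}+
\min\big\{t^{-1},\,\|a(0)\|_{l^2}^{2/3}t^{-1/3}\big\}\Big)
\quad\text{for all }t>0
\]
(Theorem~\ref{onsager}). The case $\lambda=2^{5/2}$, $f_0=0$ is the conjecture
of \cite{CZ}.

\item In both situations Kolmogorov's law holds at each individual time, with
the instantaneous dissipation rate (Theorem~\ref{K41}).
\end{enumerate}
For $1<\lambda<2$ the critical norm is controlled here only after a waiting
time. We do not know whether (2) holds in that range.

Several tools come from earlier work. The cancellation produced by the weights
$2^{-j}$ is due to Barbato, Flandoli and Morandin \cite{BFM}; see also
\cite{BMR,BM}. Zhang \cite{Z} applied it to the time derivative, and
Lemma~\ref{stable} is a variant of his estimate with other weights.
Differentiating $a_ja_{j+1}$ to produce $a_j^3$ is a device used in
\cite{C,FGV}, and the closure of our Galerkin system is the one in \cite{BM}.
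The main new ingredients are the shell by shell regularization in
Lemma~\ref{regularize} and the Lyapunov function of Section~\ref{secreg}.

\subsection*{Notation}
We put $\mu=\lambda^{2/3}$ and $x_+=\max\{x,0\}$. Unless stated otherwise,
constants depend only on $\lambda$, and on $\beta$ where it appears.

\section{Functional setting}

\begin{defn}
A \emph{weak solution}, or simply a solution, is a map $a:[0,\infty)\to l^2$
whose components are $C^1$ and satisfy \eqref{model}. It \emph{obeys the energy
inequality} if
\[
\|a(t)\|_{l^2}^2\leq\|a(s)\|_{l^2}^2+2f_0\int_s^ta_0\,dt'
\qquad\text{for all }0\leq s\leq t.
\]
\end{defn}

This is the notion of solution in \cite{CFP2}. Local boundedness of the energy
is not assumed.

If $f_0>0$, let $U=\hat a_0$ and $F=1$. If $f_0=0$, let $U=1$ and $F=0$. With
$\omega=\lambda^{-1/3}U$, the substitution
$a_j(t)=U\lambda^{-j/3}c_j(\omega t)$ turns \eqref{model} into
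\begin{equation}\label{c}
c_j'=\mu^ju_j,\qquad u_j=c_{j-1}^2-c_jc_{j+1},\qquad c_{-1}=F.
\end{equation}
The critical norm becomes $U\|c\|_\infty$. For $F=1$ the fixed point is the
constant sequence $1$. We use
\[
E_N=\sum_{j=0}^N\mu^{-j}c_j^2,\qquad E=\lim_{N\to\infty} E_N,\qquad
\|z\|_0^2=\sum_{j\geq0}(2\mu)^{-j}z_j^2,
\]
so that $\|a\|_{l^2}^2=U^2E$. With the flux $\Pi_N=c_N^2c_{N+1}$,
\begin{equation}\label{energy}
E_N'=2Fc_0-2\Pi_N.
\end{equation}

\section{Weak solutions}

By variation of constants, a component that is nonnegative at some time stays
nonnegative. So each component changes sign at most once. By \eqref{energy},
nonnegative solutions obey the energy inequality, and
\begin{equation}\label{growth}
\sqrt{E(t)}\leq\sqrt{E(0)}+Ft.
\end{equation}

\begin{lem}\label{cubic}
If a solution has $E\leq M$ on a compact interval $I$ with $|I|\leq1$, then
\[
\sup_j\int_I|c_j|^3\,dt+\int_IE^{3/2}\,dt\leq C(M+1).
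\]
\end{lem}

\begin{proof}
On $I$ we have $|c_j|\leq\mu^{j/2}\sqrt M$. Since $\Pi_j$ changes sign at most
once, \eqref{energy} gives $\int_I|\Pi_j|\leq C(M+1)$. Next,
\[
\mu c_j^3+c_{j-1}^2c_{j+1}
=\mu^{-j}(c_jc_{j+1})'+c_jc_{j+1}^2+\mu c_jc_{j+1}c_{j+2}.
\]
Integrate this over each of the at most three subintervals on which both $c_j$
and $c_{j+1}$ keep their signs. If these signs agree, so do the signs of the two
terms on the left. If they are opposite, then $c_j'\geq\mu^jc_{j-1}^2$, and so
$\int c_{j-1}^2|c_{j+1}|\leq2\sqrt\mu\,M$ on that subinterval. Hence
$I_j=\int_I|c_j|^3$ satisfies
\[
I_j\leq CM+C\int_I\Big(|\Pi_j|^{\frac12}|c_{j+1}|^{\frac32}
+|\Pi_j|^{\frac12}|\Pi_{j+1}|^{\frac14}|c_{j+2}|^{\frac34}\Big)\,dt.
\]
By Young's inequality, $I_j\leq C(M+1)+\frac14\mu^{-3}(I_{j+1}+I_{j+2})$. Iterate
this $n$ times. Because $I_k\leq\mu^{3k/2}M^{3/2}$, the remainder is at most
$2^{-n}\mu^{3j/2}M^{3/2}$, which tends to zero. Thus $I_j\leq C(M+1)$. Finally,
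$E^{3/2}\leq C\sum\mu^{-j}|c_j|^3$ by H\"older's inequality.
\end{proof}

The next identity is the one used for uniqueness in \cite{BFM,BM}.

\begin{lem}\label{contract}
Let $c$ and $\tilde c$ be nonnegative solutions, $z=c-\tilde c$ and
$w=c+\tilde c$. For $0\leq s\leq t$,
\[
\|z(t)\|_0^2+\int_s^t\sum_{j\geq0}2^{-j}w_{j+1}z_j^2\,dt'=\|z(s)\|_0^2.
\]
In particular, nonnegative solutions are determined by their data. If $F=1$,
then
\begin{equation}\label{weakdecay}
\|c(t)-1\|_0\leq e^{-(t-s)/2}\|c(s)-1\|_0.
\end{equation}
\end{lem}

\begin{proof}
We have $z_{-1}=0$ and
$z_j'=\mu^j(w_{j-1}z_{j-1}-\frac12w_{j+1}z_j-\frac12w_jz_{j+1})$. Therefore
\[
\frac d{dt}\sum_{j=0}^N(2\mu)^{-j}z_j^2
=-\sum_{j=0}^N2^{-j}w_{j+1}z_j^2-2^{-N}w_Nz_Nz_{N+1}.
\]
By \eqref{growth} and Lemma~\ref{cubic}, the integral of the last term is
$O(2^{-N})$. Let $N\to\infty$. For \eqref{weakdecay} take $\tilde c=1$, so that
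$w_{j+1}\geq1$.
\end{proof}

Given nonnegative data of finite energy, the \emph{Galerkin approximation}
$c^N$ solves \eqref{c} for $0\leq j\leq N$, with $c^N_j(0)=c_j(0)$ for these $j$
and with $c^N_j=c^N_N$ for $j>N$. It stays nonnegative and satisfies
$\sqrt{E_N(t)}\leq\sqrt{E(0)}+Ft$, so it is global. For fixed $j$, the functions
$c^N_j$ and their derivatives are locally bounded uniformly in $N$. By the
Arzel\`a--Ascoli theorem and Lemma~\ref{contract}, a unique nonnegative solution
$c$ exists, and $c^N_j\to c_j$ in $C^1_{\rm loc}$ for each $j$.

We now turn to solutions of arbitrary sign. Put
\[
\tau_j=\inf\{t\geq0:c_j(t)\geq0\}\in[0,\infty],\qquad
\tau_*=\liminf_{j\to\infty}\tau_j.
\]

\begin{lem}\label{universal}
There is $M_0=M_0(\lambda)$ such that every solution satisfies $E(t)\leq M_0$
whenever $|t-\tau_*|\geq1$.
\end{lem}

\begin{proof}
Let $g=1+\sqrt E$. If $\tau_*<s<t$, then $\Pi_N\geq0$ on $[s,t]$ for infinitely
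many $N$. If $t<s<\tau_*$, then $\Pi_N\leq0$ on $[t,s]$ for all large $N$. Since
$|c_0|\leq\sqrt{E_N}$, in both cases \eqref{energy} gives
\begin{equation}\label{almostmono}
g(t)\leq g(s)+|t-s|.
\end{equation}
Let $|t-\tau_*|\geq1$, and put $t_n=t\pm\frac12(1-2^{-n})$, with the sign chosen
so that $t_n$ moves towards $\tau_*$. By \eqref{almostmono} the numbers $g(t_n)$
are bounded, and $\frac34g(t_n)\leq g\leq\frac54g(t_{n+1})$ between $t_n$ and
$t_{n+1}$. Lemma~\ref{cubic} on this interval gives
$g(t_n)^3\leq C2^ng(t_{n+1})^2$. Iteration yields
\[
\log g(t)\leq\frac13\sum_{n\geq0}\Big(\frac23\Big)^n\log(C2^n).\qedhere
\]
\end{proof}

\begin{thm}[Positivity]\label{positive}
Let $F=1$. There is $T_0=T_0(\lambda)$ such that the following hold for every
solution.
\begin{enumerate}
\item[(a)] If $\tau_0<\infty$, then $c_j(t)\geq0$ for all $j$ and
$t\geq\tau_0+T_0$.
\item[(b)] If the energy inequality holds, then $\tau_0\leq T_0$.
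\item[(c)] If $\tau_0=\infty$, then $c_j(t)<0$ for all $j\geq 0$ and $t\geq0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $\ell=1+2\sqrt{M_0}+\frac12\sqrt\mu\,M_0^{3/2}$ and $T_0=2\ell+2$. One of the
intervals $[0,\ell]$ and $[\ell+2,T_0]$ lies at distance at least $1$ from
$\tau_*$. Call it $I$; then $E\leq M_0$ on $I$. Integrating $c_0'=1-c_0c_1$
gives $\ell\leq2\sqrt{M_0}+\sqrt{\mu M_0}\int_I|c_0|$. Hence
\begin{equation}\label{work}
\int_I|c_0|\,dt>M_0/2.
\end{equation}

(a) After a shift of time we may assume $\tau_0=0$. If $c_{N+1}(T_0)<0$ for some
$N\geq0$, then $E_N'\geq2c_0=2|c_0|$ on $I$. This contradicts \eqref{work}.

(b) If $\tau_0>T_0$, then $c_0<0$ on $I$, and the energy inequality contradicts
\eqref{work}.

(c) Suppose that $c_{N+1}(t_0)\geq0$ for some $N\geq0$. Then $E_N'\leq-2|c_0|$
for $t\geq t_0$. So $E_N$ is bounded and $c_0$ is integrable on $[t_0,\infty)$.
Moreover $c_1$ is bounded below there: it is nonnegative if $N=0$, and is
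controlled by $E_N$ otherwise. Thus $c_0'\geq1-C|c_0|$ with a constant depending
on the solution, and $c_0\to+\infty$. This contradicts $\tau_0=\infty$.
\end{proof}

\section{Fixed point}

In this section $F=1$. Fix
\[
r=\min\{\mu,2\}^{1/4},\qquad \rho=\sqrt\mu/r>1,\qquad
\theta=2/r-r\in(0,1).
\]
Let $\cR$ be the set of sequences with $\frac12\leq c_j\leq2$ for all $j$, and
put
\[
D(c)^2=\sum_{j\geq0}\rho^{2j}u_j^2,\qquad
\|y\|_V^2=\sum_{j\geq0}r^{-2j}|y_j|^2.
\]
Along a solution,
$D(c)^2=\sum\mu^{-j}r^{-2j}(c_j')^2\leq\|c'\|_V^2$.

For $c\in\cR$ the numbers $d_j=\log(c_j/c_{j-1})$ are bounded, and
$|2d_j+d_{j+1}|\leq4|u_j|$. Since
$d_j=\sum_{k\geq0}(-1)^k2^{-k-1}(2d_{j+k}+d_{j+k+1})$, we obtain
\begin{equation}\label{static}
\rho^j|c_j-c_{j-1}|\leq C\sup_{k\geq j}\rho^k|u_k|,\qquad
\|c-1\|_\infty\leq C_1D(c).
\end{equation}

\begin{lem}\label{stable}
There are $\kappa>0$ and $0<\delta_0<1/(4C_1)$ with the following property. If
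$c(0)\in\cR$ and $D(c(0))\leq\delta_0$, then $c(t)\in\cR$ for all $t\geq0$, and
for $0\leq s\leq t$
\[
D(c(t))\leq e^{-\kappa(t-s)}D(c(s)),\qquad
\int_0^\infty\|c'\|_V^2\,dt\leq\frac{D(c(0))^2}{2\kappa}.
\]
\end{lem}

\begin{proof}
Choose $\eta\in(0,\frac14)$ with $\kappa=1-\eta-\theta(1+\eta)>0$, and let
$\delta_0=\eta/(3C_1)$. By \eqref{static}, $D(c^N(0))\to D(c(0))$. So
$D(c^N(0))\leq2\delta_0$ for large $N$. Drop the index $N$, and put $y=c'$ and
$Y_j=r^{-j}y_j$. For $j\leq N$,
\begin{equation}\label{y}
y_j'=\mu^j(2c_{j-1}y_{j-1}-c_{j+1}y_j-c_jy_{j+1}),
\end{equation}
with $y_{-1}=0$ and $y_{N+1}=y_N$. Consequently, as long as
$\|c-1\|_\infty\leq\eta$,
\[
\frac12(D^2)'=\theta\sum_{j<N}c_jY_jY_{j+1}-\sum_{j\leq N}c_{j+1}Y_j^2-c_NY_N^2
\leq-\kappa\sum_{j\leq N}Y_j^2\leq-\kappa D^2.
\]
During this time \eqref{static} gives $\|c-1\|_\infty\leq2\eta/3$, so the
inequality holds for all $t$. Let $N\to\infty$ and use Fatou's lemma. The case
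$s>0$ follows by uniqueness.
\end{proof}

The next lemma upgrades smallness in the weak norm $\|\cdot\|_0$ to smallness in
the critical norm.

\begin{lem}\label{regularize}
There are $\delta_1,T_1>0$ such that every nonnegative solution with
$\|c(0)-1\|_0\leq\delta_1$ satisfies $c(t)\in\cR$ and $D(c(t))\leq\delta_0$ for
$t\geq T_1$.
\end{lem}

\begin{proof}
We construct times $t_n$ and sequences $v^n\in\cR$ with $D(v^n)\leq\delta_0$,
starting from $t_0=0$ and $v^0=1$. Write $e_n=\|c(t_n)-v^n\|_0$.

Given $t_n$ and $v^n$, let $\tilde c$ be the solution with $\tilde c(t_n)=v^n$,
and let $z=c-\tilde c$. By Lemma~\ref{stable} and \eqref{static},
$\|\tilde c-1\|_\infty\leq\frac14$ from $t_n$ on. By Lemma~\ref{contract} there
is $t_{n+1}\in[t_n,t_n+\mu^{-n/2}]$ with
\[
\sum_{j\geq0}2^{-j}z_j(t_{n+1})^2\leq2\mu^{n/2}e_n^2.
\]
Define $v^{n+1}_j=c_j(t_{n+1})$ for $j\leq n$ and
$v^{n+1}_j=\tilde c_j(t_{n+1})$ for $j>n$. Then
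\[
e_{n+1}^2\leq2\mu^{-n/2}e_n^2,\qquad
\|v^{n+1}-\tilde c(t_{n+1})\|_\infty\leq
\epsilon_n:=2^{(n+1)/2}\mu^{n/4}e_n.
\]
If $\epsilon_n\leq\frac14$, then $v^{n+1}\in\cR$. Only $u_0,\dots,u_{n+1}$ are
affected by the replacement, so Lemma~\ref{stable} gives
\[
D(v^{n+1})\leq D(v^n)+C\rho^n\epsilon_n.
\]
Now $e_n\leq\delta_12^{n/2}\mu^{-n(n-1)/8}$ decays faster than any geometric
sequence. Therefore all partial sums of $\sum\rho^n\epsilon_n$ are at most
$C\delta_1$. Since $D(v^0)=0$, the induction closes when $\delta_1$ is small.

The times $t_n$ converge to some $t_\infty\leq T_1:=\sum_{n\geq0}\mu^{-n/2}$, and
$v^n_j\to c_j(t_\infty)$ for every $j$. Hence $c(t_\infty)\in\cR$ and
$D(c(t_\infty))\leq\delta_0$. Apply Lemma~\ref{stable}.
\end{proof}

To find the rate of convergence, consider the operators
\[
(Ly)_j=2y_{j-1}-y_j-y_{j+1}\quad(y_{-1}=0),\qquad (\cM y)_j=\mu^{-j}y_j
\]
on the complex Hilbert space $V$. The linearization of \eqref{c} at $1$ is
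$\cM y'=Ly$. Define
\begin{equation}\label{Phi}
\Phi(s)=\sum_{n\geq0}
\frac{\mu^{-n(n-1)/2}\,s^n}{\prod_{k=1}^n(1-\mu^{-k})(2+\mu^{-k})},\qquad
\beta_*=-\sup\{\RE s:\Phi(s)=0\}.
\end{equation}

\begin{lem}\label{spectrum}
The supremum in \eqref{Phi} is attained, and $\beta_*\geq1$. If
$0\leq\beta<\beta_*$, then $(s\cM-L)^{-1}$ is holomorphic and bounded on the
half-plane $\RE s\geq-\beta$.
\end{lem}

\begin{proof}
The entire function $\Phi$ has order zero and is not a polynomial, so it has
zeros. Comparing coefficients gives
$s\Phi(s/\mu)=2\Phi(s)-\Phi(s/\mu)-\Phi(s/\mu^2)$. Thus the bounded sequence
$v_j=\Phi(s\mu^{-j-1})$, $j\geq-1$, which tends to $1$, solves
\begin{equation}\label{rec}
s\mu^{-j}v_j=2v_{j-1}-v_j-v_{j+1},\qquad j\geq0.
\end{equation}
If $\Phi(s)=v_{-1}=0$, then $v\in\ker(s\cM-L)$. Multiplying \eqref{rec} by
$2^{-j}\bar v_j$ and summing gives
$\RE s\sum(2\mu)^{-j}|v_j|^2=-\sum2^{-j}|v_j|^2$, so $\RE s\leq-1$.

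Conversely, let $0\neq y\in\ker(s\cM-L)$; then $y_0\neq0$. The quantity
$W_j=y_{j+1}v_j-y_jv_{j+1}$ satisfies $W_j=-2W_{j-1}$ and is $O(r^j)$, where
$r<2$. Hence $0=W_{-1}=y_0\Phi(s)$.

We have $\RE\langle Ly,y\rangle_V\leq-(1-\theta)\|y\|_V^2$, so the bounded
operator $L$ is invertible. As $\cM$ is compact, the Fredholm alternative shows
that $s\cM-L$ is invertible exactly when $\Phi(s)\neq0$. Finally, let
$\gamma\geq0$, $\RE s\geq-\gamma$, $g=(s\cM-L)y$, and
$m=\langle\cM y,y\rangle_V$. Then
\[
(1-\theta)\|y\|_V^2\leq\gamma m+\|g\|_V\|y\|_V,\qquad
|s|m\leq\|L\|\,\|y\|_V^2+\|g\|_V\|y\|_V.
\]
For large $|s|$, depending on $\gamma$, this gives $\|y\|_V\leq C\|g\|_V$. So
each such half-plane contains only finitely many zeros of $\Phi$, and the
remaining assertions follow.
\end{proof}

\begin{thm}\label{rate}
Let $c(0)\in\cR$ and $\delta=D(c(0))\leq\delta_0$. For each $0<\beta<\beta_*$,
\[
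\|c(t)-1\|_\infty\leq C_1D(c(t))\leq C\delta e^{-\beta t},\qquad t\geq0.
\]
Moreover, one such solution satisfies
$\liminf_{t\to\infty}e^{\beta_*t}\|c(t)-1\|_0>0$.
\end{thm}

\begin{proof}
Let $b=c-1$ and $y=c'$. By \eqref{y} and Lemma~\ref{stable},
\[
\cM y'=Ly+g,\qquad
\|g\|_V\leq C\|b\|_\infty\|y\|_V\leq Ce^{-\kappa t}\|y\|_V.
\]
Suppose that
\begin{equation}\label{L2}
\|e^{\gamma t}y\|_{L^2(0,\infty;V)}\leq C\delta
\end{equation}
for some $\gamma\in[0,\beta)$. This holds for $\gamma=0$ by Lemma~\ref{stable}.
Let $\gamma'=\min\{\gamma+\kappa,\beta\}$, and let $\chi$ be smooth, with
$\chi(0)=0$ and $\chi=1$ on $[1,\infty)$. The function
$G=\chi g+\chi'\cM y$ satisfies $\|e^{\gamma't}G\|_{L^2(0,\infty;V)}\leq C\delta$.
The Laplace transform of $\chi y$ is $(s\cM-L)^{-1}\widehat G(s)$ for $\RE s>0$.
By Lemma~\ref{spectrum} it extends to the Hardy space $H^2$ of the half-plane
$\RE s>-\gamma'$, with norm at most $C\delta$. The Paley--Wiener theorem gives
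\eqref{L2} for $\gamma'$. After finitely many steps we reach $\gamma=\beta$.
Since $D$ is nonincreasing, for $t\geq1$ we get
\[
D(c(t))^2\leq\int_{t-1}^t\|y\|_V^2\,dt'\leq C\delta^2e^{-2\beta t}.
\]
For $t\leq1$ use $D\leq\delta$.

For the lower bound, take a zero $\sigma$ of $\Phi$ with $\RE\sigma=-\beta_*$,
and put $\psi_j=(-\frac12)^j\Phi(\sigma\mu^{-j-1})$. By \eqref{rec},
$\psi_{-1}=0$, $\psi_0\neq0$, and
$2\psi_{j+1}-\psi_j-\psi_{j-1}=\sigma\mu^{-j}\psi_j$. Hence
$p=\sum\mu^{-j}\psi_jb_j$ satisfies
\[
p'=\sigma p+\sum_{j\geq0}\psi_j(b_{j-1}^2-b_jb_{j+1}).
\]
Take $b(0)=(\epsilon,0,0,\dots)$. By the first part with
$\beta=\frac34\beta_*$, the sum is $O(\epsilon^2e^{-3\beta_*t/2})$. Therefore
$e^{-\sigma t}p(t)\to\epsilon\psi_0+O(\epsilon^2)$, which is nonzero for small
$\epsilon>0$. It remains to note that $|p|\leq C\|b\|_0$.
\end{proof}

\section{Regularity at all positive times}\label{secreg}

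Now let $F\in\{0,1\}$ and $\lambda\geq2$. Then $\mu\geq2^{2/3}>\mu_0:=100/63$.
Our Lyapunov function is a weighted sum of the terms $\varphi(c_{j-1},c_j)$,
where
\[
\varphi(x,y)=\tfrac12(x-y)^2+\tfrac1{42}(x-7y)_+^2,\qquad x,y\geq0.
\]
Its derivative is governed by
\begin{align*}
\Theta(x,y,z)&=-(x^2-yz)\big(\partial_2\varphi(x,y)+\partial_1\varphi(y,z)\big)\\
&=(x^2-yz)\big(x-2y+z+\tfrac13(x-7y)_+-\tfrac1{21}(y-7z)_+\big).
\end{align*}
Although $\Theta$ changes sign, it is bounded below by a telescoping expression.

\begin{lem}\label{key}
There is a function $h$ on $[0,\infty)^2$ such that $h(x,x)=0$,
$h(x,y)\geq\frac12\max\{x,y\}(x-y)^2$, and
\[
G:=\Theta(x,y,z)+\mu_0h(y,z)-h(x,y)\geq0\qquad\text{for all }x,y,z\geq0.
\]
\end{lem}

\begin{proof}
Let $q(s)=\dfrac{35}{24(7-5s)}$ and define
\[
h(x,y)=\begin{cases}
y(x-y)^2,&x\leq y,\\
\mu_0^{-1}\big(1+q(1-y/x)\big)\,x(x-y)^2,&y<x\leq7y,\\
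x^2\big(\frac{13}{10}(x-7y)+\frac{18927}{3800}\,y\big),&x>7y.
\end{cases}
\]
The constant $18927/3800=4.9807\ldots$ makes $h$ continuous across $x=7y$. The
lower bound on $h$ is immediate. If $y=0$, then
$G\geq(\frac43-\frac{13}{10})x^3\geq0$. By homogeneity we may therefore take
$y=1$. Put $p=x-1$ and $s=1-z$. On $0\leq z\leq\frac17$ the function $\Theta$ is
concave in $z$ and $h(1,z)$ is affine. So it suffices to treat $z=0$ and
$z\geq\frac17$. Note that $\mu_0h(1,0)=\frac{130}{63}$.

\smallskip
\emph{Step 1: $x>7$.} Let $P=x-1+\frac13(x-7)$. Then $x^2-P>1$ and
\[
x^2P-h(x,1)\geq x^2\big(1.019+\tfrac1{30}(x-7)\big).
\]
If $z=0$, then $\Theta=x^2(P-\frac{22}{21})$, so
$G\geq x^2(\frac1{30}(x-7)-0.03)+\frac{130}{63}$. This is positive for $x\geq8$,
and also for $x<8$ because $64\cdot0.03<2$. If $z\geq\frac17$, then
$\Theta=(x^2-z)(P-s)$, so $G\geq z(x^2-P+s)+\mu_0h(1,z)$. This is positive for
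$s\geq0$. For $s<0$ it is positive because $h(1,z)=zs^2$ and
$s+s^2\geq-\frac14$.

\smallskip
\emph{Step 2: formulas for $x\leq7$.} We have $h(x,1)=(x+1-A)p^2$, where $A=x$
for $p\leq0$ and
\begin{equation}\label{A}
A=1+\frac{37x}{100}-\frac{147x^2}{160(2x+5)}
=\frac65+\frac{217+874p-143p^2}{800(7+2p)},\qquad0<p\leq6.
\end{equation}
On $(0,6]$ the function $A$ is concave and $\frac65\leq A\leq\frac75$; the upper
bound amounts to $143p^2-554p+903\geq0$. Its values at $p=\frac32,3,6$ exceed
$1.350$, $1.349$ and $1.220$, respectively.

For $z\geq\frac17$ we have $\Theta=(x+1)p^2-xps-s^2$, and therefore
\begin{equation}\label{G0}
G=G_0(p,s):=Ap^2-xps+qs^2.
\end{equation}
Here $q=q(s)$ if $s>0$, and $q=\mu_0z-1>\frac12$ if $s\leq0$. For $z=0$,
\begin{equation}\label{G1}
G=\Big(A-\frac{22}{21}\Big)p^2-\frac{23}{21}p+\frac{64}{63}
=G_0(p,1)+\frac{337}{1008}-\frac{x^2}{21}.
\end{equation}
If $p\leq0$, then \eqref{G1} is positive because $A\geq0$ and $p^2\leq|p|$. If
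$ps\leq0$, then every term in \eqref{G0} is nonnegative. If $p<0$ and $s<0$,
then $G_0\geq x(p^2-ps+\frac12s^2)\geq0$.

It remains to consider $0<p\leq6$, with either $0<s\leq\frac67$ or $z=0$. Write
\[
\alpha=\tfrac65,\qquad k=\tfrac67,\qquad \nu=\frac1{4q(s)}=\alpha-ks>0.
\]

\smallskip
\emph{Step 3: $0<p\leq\frac32$.} The expression
\[
4\nu G_0=(1+4kpx)s^2-4(\alpha px+kAp^2)s+4\alpha Ap^2
\]
is a quadratic in $s$ with discriminant
$16p^2\big((\alpha x-kAp)^2-\alpha A\big)$. Since $kA\leq\alpha$, the
discriminant is nonpositive provided that
$p(\alpha-kA)\leq\sqrt{\alpha A}-\alpha$. Now
\[
\sqrt{\alpha A}-\alpha=\frac{A-\alpha}{1+\sqrt{A/\alpha}}
\geq\frac{12}{25}(A-\alpha),
\]
so it is enough that $(14+25p)(A-\alpha)\geq5p$. By \eqref{A},
\begin{align*}
800(7+2p)\big[(14+25p)(A-\alpha)-5p\big]
&=3038-10339p+11848p^2-3575p^3\\
&=\big(p-\tfrac35\big)^2(7558-3575p)+17.6\,p+317.12,
\end{align*}
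which is positive. Thus $G_0\geq0$ for all $s\in(0,1]$. The case $z=0$ follows
from \eqref{G1}, because $x^2/21\leq\frac{25}{84}<\frac{337}{1008}$.

\smallskip
\emph{Step 4: $\frac32\leq p\leq3$.} By concavity
$A>1.345>\frac65+\frac17$, so $A-s\geq\nu$. Hence
\[
G_0=(A-s)p^2-ps+\frac{s^2}{4\nu}\geq\frac{(2\nu p-s)^2}{4\nu}\geq0.
\]
For $z=0$, \eqref{G1} is positive because
$4(1.345-\frac{22}{21})\frac{64}{63}>1.2>(\frac{23}{21})^2$.

\smallskip
\emph{Step 5: $3\leq p\leq6$.} If $s\leq\frac67$, then
$(A-s)p\geq\frac{36}{35}>s$, so $G_0>0$. For $z=0$,
\[
\frac G{p^2}=A-\frac{22}{21}-\frac{23}{21p}+\frac{64}{63p^2}.
\]
The last two terms together have second derivative $(384-138p)/(63p^4)<0$, so
$G/p^2$ is concave on $[3,6]$. It is positive at $p=3$ by Step 4. At $p=6$ it
exceeds $1.220-1.048-0.183+0.028>0$.
\end{proof}

\begin{thm}[Onsager regularity]\label{onsager}
Let $\lambda\geq2$ and $f_0\geq0$. Every nonnegative solution of \eqref{model}
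satisfies
\[
\|a(t)\|_*\leq C\Big(\sqrt{f_0}+
\min\big\{t^{-1},\,\|a(0)\|_{l^2}^{2/3}t^{-1/3}\big\}\Big),\qquad t>0.
\]
Moreover, there is $\xi=\xi(\lambda)>1$ such that
\begin{equation}\label{holder}
\sum_{j\geq0}\xi^j\big(c_j(t)-c_{j-1}(t)\big)^2\leq Ct^{-2},\qquad t>0.
\end{equation}
\end{thm}

\begin{proof}
It suffices to prove the bounds for $c^N$, uniformly in large $N$. Drop the
index $N$. For $1<\xi<\mu$ put $e_j=|c_j-c_{j-1}|$, $h_j=h(c_{j-1},c_j)$, and
\[
Q=\sum_{j=0}^N\xi^j\varphi(c_{j-1},c_j),\qquad W=\sum_{j=0}^N(\xi\mu)^jh_j.
\]
Note that $\frac12e_j^2\leq\varphi(c_{j-1},c_j)\leq e_j^2$ and
$h_j\geq\frac12e_j^3$. Since $c_{N+1}=c_N$, both $h_{N+1}$ and
$\partial_1\varphi(c_N,c_{N+1})$ vanish. Therefore
\[
Q'=\sum_{j=0}^N(\xi\mu)^j\Big(-\Theta(c_{j-1},c_j,c_{j+1})
+(\xi-1)u_j\,\partial_1\varphi(c_j,c_{j+1})\Big).
\]
We have $|u_j|\leq e_j^2+2c_je_j+c_je_{j+1}$ and
$|\partial_1\varphi(c_j,c_{j+1})|\leq2e_{j+1}$. By Young's inequality, their
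product is at most $C(h_j+h_{j+1})$ with an absolute constant $C$. Also
$\sum_{j\leq N}(\xi\mu)^jh_{j+1}\leq W/\mu$. Lemma~\ref{key} now gives
\[
Q'\leq-\Big(1-\frac{\mu_0}\mu\Big)W+C(\xi-1)W.
\]
Fix $\xi$ so close to $1$ that $Q'\leq-\frac12(1-\mu_0/\mu)W$. By H\"older's
inequality, for every $n\geq0$,
\begin{equation}\label{tail}
\sum_{j\geq n}\xi^je_j^2\leq C(\xi\mu^{-2})^{n/3}(-Q')^{2/3}.
\end{equation}
For $n=0$ this gives $Q'\leq-Q^{3/2}/C$, so $Q(t)\leq Ct^{-2}$. This proves
\eqref{holder}, and summation over $j$ yields
\begin{equation}\label{overt}
\|c(t)-F\|_\infty\leq C/t.
\end{equation}

It remains to prove $\|c(t)\|_\infty\leq CK$, where $t$ is fixed and
$K=F+(E(0)/t)^{1/3}$. If $Kt\geq1$ this follows from \eqref{overt}, and $K=0$ is
trivial. Let $0<Kt<1$, and choose $n\geq1$ with $1\leq\mu^nKt<\mu$. On $[0,t]$ we
have $E_N\leq2E(0)+2Ft^2\leq2K^3t$. Hence $c_j^2\leq2\mu K^2$ there for all
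$j\leq n$. Together with \eqref{tail}, this shows that the nonincreasing
function $Z=\xi^{-n}Q$ satisfies
\[
Z\leq C_2K^2+C(-\mu^{-n}Z')^{2/3}\qquad\text{on }[0,t].
\]
Integrating this inequality for $(Z-C_2K^2)_+$ gives
$Z(t)\leq C_2K^2+C(\mu^nt)^{-2}\leq CK^2$. Thus
$e_j(t)\leq CK\xi^{-(j-n)/2}$ for $j>n$, and $\|c(t)\|_\infty\leq CK$. Returning
to the variables $a_j$ completes the proof.
\end{proof}

\section{Global attractor}

\begin{thm}\label{main}
Let $\lambda>1$, $f_0>0$, $\omega=\lambda^{-1/6}\sqrt{f_0}$, and let $\beta_*$ be
given by \eqref{Phi}. For a weak solution $a$ of \eqref{model} put
$\tau=\inf\{t\geq0:a_0(t)\geq0\}$. There is $T=T(\lambda)$ such that the
following hold.
\begin{enumerate}
\item[(a)] If $\tau<\infty$, then for every $0<\beta<\beta_*$
\[
\sup_{j\geq0}\Big|\frac{a_j(t)}{\hat a_j}-1\Big|
\leq C(\lambda,\beta)\,e^{-\beta\omega(t-\tau)},\qquad t\geq\tau+T/\omega.
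\]
\item[(b)] We have $\tau=\infty$ if and only if $a\equiv-\hat a$. If $a$ obeys
the energy inequality, then $\tau\leq T/\omega$.
\item[(c)] Some nonnegative solution satisfies
$\liminf_{t\to\infty}e^{\beta_*\omega t}\|a(t)-\hat a\|_{l^2}>0$. Thus (a) fails
for every $\beta>\beta_*$, even in the energy norm.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Use the variables $c_j$, and shift time so that $\tau_0=0$. By
Theorem~\ref{positive}(a), $c$ is nonnegative from time $T_0$ on. Applied to the
solution starting at $T_0$, Lemma~\ref{universal} gives $E(T_0+1)\leq M_0$. By
\eqref{weakdecay}, $\|c-1\|_0\leq\delta_1$ after a further time that depends
only on $\lambda$. Lemma~\ref{regularize} then provides $T=T(\lambda)\geq T_0$
with $c(T)\in\cR$ and $D(c(T))\leq\delta_0$. Apply Theorem~\ref{rate} from time
$T$.

(b) The sequence $-\hat a$ is a stationary solution with $\tau=\infty$.
Conversely, let $\tau=\infty$. By Theorem~\ref{positive}(c) all components are
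negative at all times. Fix $t\geq0$ and $S\geq T$. The sequence
$\tilde c_j(s)=-c_j(t+S-s)$, $j\geq0$, solves \eqref{c} on $[0,S]$ and is
positive. Extend it to a nonnegative solution on $[0,\infty)$. By (a),
\[
\|c(t)+1\|_\infty=\|\tilde c(S)-1\|_\infty\leq Ce^{-\beta S}.
\]
Letting $S\to\infty$ gives $c(t)=-1$. The last assertion of (b) is
Theorem~\ref{positive}(b).

(c) This follows from Theorem~\ref{rate}, because
$U\|c-1\|_0\leq\|a-\hat a\|_{l^2}$.
\end{proof}

\begin{cor}
Let $f_0>0$. For the family of all solutions that obey the energy inequality,
$\{\hat a\}$ is an exponential global attractor in the norm $\|\cdot\|_*$, and
the attraction is uniform over all data in $l^2$. If $\lambda\geq2$ and
$0<\beta<\beta_*$, every nonnegative solution satisfies
\[
\sup_{j\geq0}\Big|\frac{a_j(t)}{\hat a_j}-1\Big|
\leq C\Big(1+\frac1{\omega t}\Big)e^{-\beta\omega t}\qquad\text{for all }t>0.
\]
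\end{cor}

\begin{proof}
The first statement is Theorem~\ref{main}(a),(b). For the second, use
\eqref{overt} when $\omega t\leq T$ and Theorem~\ref{main}(a) afterwards.
\end{proof}

No norm $\sup_j\lambda^{sj}|a_j|$ with $s>1/3$ can replace $\|\cdot\|_*$ in
Theorem~\ref{onsager} when $f_0>0$, since it is infinite on $\hat a$. For
$\lambda=2^{5/2}$, convergence in $\|\cdot\|_*$ implies convergence in every
$H^s$ with $s<5/6$.

\section{Anomalous dissipation and Kolmogorov's law}

In \cite{CFP2} Kolmogorov's law is stated for the fixed point and for time
averages. The estimates above give it for each solution at each time.

\begin{thm}\label{K41}
Suppose either that $\lambda>1$, $f_0>0$, $a\not\equiv-\hat a$ and
$t_*=\tau+T/\omega$, or that $\lambda\geq2$, $f_0\geq0$, $a$ is nonnegative and
$t_*=0$. Then
\[
\varepsilon(t)=\lim_{j\to\infty}\lambda^ja_j(t)^2a_{j+1}(t)
\]
exists and is continuous for $t>t_*$. For these $t$,
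\[
\frac12\frac d{dt}\|a\|_{l^2}^2=f_0a_0-\varepsilon(t),\qquad
a_j(t)=\lambda^{-j/3}\big(\lambda^{1/9}\varepsilon(t)^{1/3}+O(\vartheta^j)\big),
\]
where $\vartheta=\vartheta(\lambda)<1$ and the error is locally uniform in $t$.
If $f_0>0$, then $\varepsilon(t)-\lambda^{1/6}f_0^{3/2}=O(e^{-\beta\omega t})$ as
$t\to\infty$, for every $\beta<\beta_*$.
\end{thm}

\begin{proof}
By \eqref{static} in the first case and \eqref{holder} in the second,
$|c_j-c_{j-1}|=O(\vartheta^j)$ locally uniformly in time. So $c_j$ converges
geometrically to a continuous function $c_\infty\geq0$, and
$\Pi_j\to c_\infty^3$ locally uniformly. This gives
$\varepsilon(t)=\lambda^{-1/3}U^3c_\infty(\omega t)^3$ and the expansion of
$a_j$. The energy balance follows by integrating \eqref{energy} and letting
$N\to\infty$. The last assertion follows from Theorem~\ref{main}(a).
\end{proof}

For $\lambda=2$ the spectrum at wavenumber $k=2^j$ is $a_j^2/k$. It therefore
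equals $\big(2^{2/9}\varepsilon(t)^{2/3}+o(1)\big)k^{-5/3}$ as $k\to\infty$, for
every nonnegative solution and every $t>0$.

\end{document}
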